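\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hn}{\mathscr{H}^{n}}
\newcommand{\Ln}{\mathscr{L}^{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Reg}{Reg}

\title[Regularity of volume preserving MCF]
{Almost everywhere regularity of weak solutions to volume preserving
mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{volume preserving mean curvature flow, Allen--Cahn equation,
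partial regularity, multiplicity one}

\begin{document}

\begin{abstract}
We prove partial regularity for the global weak solution to the volume
preserving mean curvature flow that Takasao obtained from a non-local
Allen--Cahn equation. For almost every time at which the Lagrange multiplier
is not zero, almost every point of the phase boundary has a space-time
neighborhood in which the flow is a smooth hypersurface of multiplicity one and
solves the equation classically. This holds in every dimension, with no
hypothesis on the density or on the convergence of the energies. Without any
condition on the multiplier, the regular set is dense in the phase boundary,
and there are weak solutions whose singular set has arbitrarily small measure at
almost every time. If the isoperimetric deficit of the initial data is small,
the solution is smooth after a short time and converges exponentially to a
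sphere. The proofs rest on a parabolic inequality for the distance function in
which the multiplicity does not appear.
\end{abstract}
\maketitle

\section{Introduction}

We work on the flat torus $\Omega=(\R/\mathbb Z)^d$ with $d\ge2$, and write
$n=d-1$. Open sets $U_t\subset\Omega$ with smooth boundaries $M_t$ evolve by the
volume preserving mean curvature flow when
\begin{equation}\label{vpmcf}
\vec v=\vec h-\lambda\vec\nu\quad\text{on }M_t,\qquad
\lambda(t)=\frac1{\Hn(M_t)}\int_{M_t}\vec h\cdot\vec\nu\,d\Hn ,
\end{equation}
where $\vec v$ is the normal velocity, $\vec h$ the mean curvature vector and
$\vec\nu$ the inner unit normal.

Smooth global solutions exist for convex data \cite{Gage,Huisken} and for data
near a sphere \cite{EsS}, and viscosity solutions exist under a reflection
condition \cite{KK}. In general singularities form. Distributional solutions
past the singularities were constructed in \cite{MSS,LS}, assuming that the
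energies of the approximations converge. Takasao \cite{T} avoided this
assumption in all dimensions by working with varifolds. With
$W(a)=(1-a^2)^2/2$, $k(a)=a-a^3/3$ and $\alpha\in(0,1)$, he considered
\begin{equation}\label{ac}
\begin{split}
\eps\varphi^\eps_t&=\eps\Delta\varphi^\eps-\frac{W'(\varphi^\eps)}\eps
+\lambda^\eps\sqrt{2W(\varphi^\eps)},\\
\lambda^\eps(t)&=\eps^{-\alpha}\int_\Omega
\big(k(\varphi^\eps_0)-k(\varphi^\eps(\cdot,t))\big)\,dx .
\end{split}
\end{equation}
As $\eps\to0$ he obtained sets $U_t$ of constant volume and integral varifolds
$\mu_t=\theta\Hn\lfloor_{M_t}$, with $\partial^*U_t\subset M_t$ up to a null
set, such that
\begin{equation}\label{weaklaw}
\vec v=\vec h-\frac\lambda\theta\,\vec\nu\quad\text{on }\partial^*U_t .
\end{equation}
This solution also satisfies an inequality of Brakke type \cite{CT} and a
weak-strong uniqueness principle \cite{P}.

These results leave open how far the weak solution is from a classical one. For
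the mean curvature flow the basic answer is Brakke's theorem, that a flow of unit
density is smooth almost everywhere \cite{B,KT,To}. Two difficulties prevent its
use here. First, $\lambda$ is only known to be in $L^2$. This is the scale
invariant exponent, and it is excluded in \cite{KT,DGS}. Second, unit density is
known only for a short time and for data close to a ball \cite{T}. Where
$\theta>1$, the law \eqref{weaklaw} is not even \eqref{vpmcf} (the same factor
appears in \cite{MR2}). The closest regularity result we know is due to Arya,
Jeon and Julin \cite{AJJ}: for $d\le3$, a flat flow that converges to a single
ball is smooth for large times.

\bigskip

Our first main result (Theorem \ref{main1}) overcomes both difficulties. For every
limit of \eqref{ac}, and for a.e.\ $t$ with $\lambda(t)\ne0$, almost every point
of $\partial^*U_t$ has multiplicity one and is a regular point. Thus a non-zero
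multiplier supplies the unit density hypothesis of Brakke's theorem on the phase
boundary. Whatever the value of $\lambda$, the regular set is dense in the phase
boundary and \eqref{vpmcf} holds there almost everywhere, without the factor
$1/\theta$. The second result (Theorem \ref{main2}) gives a weak solution whose
singular set has measure less than a prescribed number at a.e.\ time. The third
(Theorem \ref{main3}) shows in all dimensions that solutions with small
isoperimetric deficit become classical after a short time and converge to a
sphere.

We do not prove almost everywhere regularity on the set where $\lambda=0$ and
$\theta>1$, nor for the part of $\mu_t$ that lies off the phase boundary. In both
places the equation reduces to $\vec v=\vec h$, and our argument gives no
information on $\theta$.

\bigskip

The main tool is the following inequality for the signed distance $z$ to the
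interface:
\begin{equation}\label{key}
(\partial_t-\Delta)|z|\ge\lambda\sgn z-2\,\Hn\lfloor_{M_t}\,dt .
\end{equation}
Away from the interface this is a classical observation \cite{So,ESS}. The point
of \eqref{key} is that it holds across the interface and counts each point of
$M_t$ once, whatever its multiplicity. If $\Lambda'=\lambda$, then $z-\Lambda$ is
supercaloric in one phase and subcaloric in the other. We use \eqref{key}, in
place of a Harnack inequality, to show that the two sides match. This gives an
improvement of flatness which needs only a bound on the area of $M_t$ counted
without multiplicity. Such a bound holds at almost every point. We obtain a
second order expansion there, and from it the law $\vec v=\vec h-\lambda\vec\nu$.
Comparison with \eqref{weaklaw} then gives $\lambda(1-1/\theta)=0$.

Several ideas come from earlier work. Determining the multiplicity by comparing a
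viscosity law with a varifold law is due to Sch\"atzle \cite{Sch} in the elliptic
case; see also R\"oger and Tonegawa \cite{RT}. The subtraction of $\Lambda$ is
used in \cite{DLN} for stochastic flows and in \cite{AJJ}, where the flow is also
compared with caloric quadratic polynomials. The iteration follows the pattern of
\cite{Sa,DGS}.

\bigskip

Section 2 recalls the weak solution and states the results. Section 3 proves
\eqref{key}, and Section 4 proves a local regularity theorem. The main theorems
are proved in Section 5. Section 6 constructs initial data for \eqref{ac}.

\section{Preliminaries and main results}

\subsection{Notations and definitions}
Functions, sets and measures on $\Omega$ are extended periodically to $\R^d$. For
$X=(x,t)$ we put $|X|=\max\{|x|,|t|^{1/2}\}$ and
$Q_r(X)=B_r(x)\times(t-r^2,t+r^2)$, and $Q_r=Q_r(0)$. We write $x=(x',x_d)$,
$B'_r$ for balls in $\R^n$, $\omega_n=\Ln(B_1')$, and $E_t$ for the time slice of
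a space-time set $E$. A function $f$ is supercaloric (subcaloric) if
$f_t-\Delta f\ge0$ ($\le0$) in the sense of distributions. With $\sigma=4/3$, let
\[
d\mu^\eps_t=\frac1\sigma\Big(\frac{\eps|\nabla\varphi^\eps|^2}2
+\frac{W(\varphi^\eps)}\eps\Big)dx,\qquad
G^\eps_t(y,a)=\int_{\R^d}\frac{e^{-|x-y|^2/4a}}{(4\pi a)^{n/2}}\,d\mu_t^\eps(x).
\]
We define $G_t(y,a)$ in the same way from the limit measure $\mu_t$.

\subsection{Assumptions for initial data}
A set $U_0\subset\Omega$ of finite perimeter is \emph{admissible} if $0<|U_0|<1$
and $\|\nabla\chi_{U_0}\|(B_r(x))\le Cr^n$ for some $C$, all $x$ and all $r<1$. A
sequence $\varphi_0^\eps\in C^3(\Omega)$, $\eps=\eps_i\to0$, is \emph{well
prepared} for $U_0$ if
\begin{gather}
|\varphi_0^\eps|<1,\qquad \eps^j|\nabla^j\varphi^\eps_0|\le C\ \ (j\le3),\qquad
\frac{\eps|\nabla\varphi_0^\eps|^2}2\le\frac{W(\varphi_0^\eps)}\eps,\label{wp1}\\
\mu_0^\eps(B_r(x))\le Cr^n\ \ (r<1),\quad
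\varphi_0^\eps\to2\chi_{U_0}-1\text{ in }L^1,\quad
\mu_0^\eps\to\|\nabla\chi_{U_0}\|.\label{wp2}
\end{gather}
Every admissible set has such a sequence (Proposition \ref{data}).

The next theorem collects what we use from \cite{T}. In the numbering of the
arXiv version, these are (1.9), Theorem 2.6, Remark 2.7, Propositions 3.1, 3.3,
3.4, 3.9 and 5.1, and formulas in the proofs of Lemma 3.6 and Theorem 2.6. The
data in \cite[Theorem 2.6]{T} are a particular well prepared sequence, and the
proof there uses only \eqref{wp1}, \eqref{wp2} and $0<|U_0|<1$.

\begin{theorem}[Takasao]\label{takasao}
Let $\varphi^\eps$ solve \eqref{ac} with well prepared data. The following hold
along a subsequence.
\begin{enumerate}
\item[(T1)] We have $|\varphi^\eps|<1$,
$\eps|\nabla\varphi^\eps|^2/2\le W(\varphi^\eps)/\eps$,
$|\lambda^\eps|\le C\eps^{-\alpha/2}$, and
\[
\mu_t^\eps(\Omega)+\frac1\sigma\int_0^t\!\!\int_\Omega\eps(\varphi_t^\eps)^2
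\le\mu_0^\eps(\Omega),\qquad
|\lambda^\eps|^2\le C_0\Big(1+\int_\Omega\eps(\varphi^\eps_t)^2dx\Big).
\]
The constant $C_0$ depends only on $d$, $|U_0|$ and an upper bound for
$\Per(U_0)$.
\item[(T2)] For $0\le s<t$ and $a>0$,
$G^\eps_t(y,a)\le\exp\big(\frac12\int_s^t|\lambda^\eps|^2\big)\,G_s^\eps(y,a+t-s)$.
\item[(T3)] $\mu_t^\eps\to\mu_t$ for every $t$, $\lambda^\eps\to\lambda$ weakly in
$L^2_{loc}$, and $(\varphi^\eps+1)/2\to\psi$ in $L^1_{loc}$. Here
$\psi(\cdot,t)=\chi_{U_t}$ is continuous in $t$ with values in $L^1$,
$|U_t|=|U_0|$, and $\|\nabla\chi_{U_t}\|\le\mu_t$.
\item[(T4)] For a.e.\ $t$, $\mu_t=\theta\Hn\lfloor_{M_t}$ is an integral varifold
with generalized mean curvature $\vec h$. With $d\mu=d\mu_tdt$, we have
$\vec h,\vec v\in L^2_{loc}(\mu)$, where $\vec v$ is given by \eqref{weaklaw} on
$\partial^*U_t$ and $\vec v=\vec h$ elsewhere. The measures
$-\sigma^{-1}\eps\varphi^\eps_t\nabla\varphi^\eps\,dxdt$ converge to $\vec v\mu$.
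\item[(T5)] $\{\mu_t\}$ is an $L^2$-flow \cite{MR1} with velocity $\vec v$; in
particular $\beta:=\partial_t\mu+\Div(\vec v\mu)$ is a signed Radon measure on
$\Omega\times(0,\infty)$. Moreover
$\partial_t\psi=-\vec v\cdot\vec\nu\,\|\nabla\chi_{U_t}\|\,dt$.
\end{enumerate}
\end{theorem}

We call any such limit $(\mu_t,U_t,\lambda)$ a \emph{phase field solution}.

\subsection{Main results}
Let $\Gamma$ be the support of $\mu$ in $\Omega\times(0,\infty)$, and let
$\Lambda(t)=\int_0^t\lambda$.

\begin{definition}
A point of $\Gamma$ is \emph{regular} if on some neighborhood of it there is a
function $u$ such that $\nabla^lu$ and $\nabla^lu_t$ are continuous for all
$l\ge0$, and
\[
|\nabla u|=1,\quad\Gamma=\{u+\Lambda=0\},\quad
\psi=\chi_{\{u+\Lambda>0\}}\text{ a.e.},\quad u_t=\Delta u\text{ on }\Gamma .
\]
The set of regular points is denoted by $\Reg$.
\end{definition}

Near a regular point, each $\Gamma_t$ is a $C^\infty$ hypersurface separating the
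two phases. Its classical velocity is $\vec h-\lambda\vec\nu$ at every Lebesgue
point of $\lambda$. It is as smooth in time as $\Lambda$ allows.

\begin{theorem}\label{main1}
Let $d\ge2$. Every phase field solution has the following properties.
\begin{enumerate}
\item[(a)] For a.e.\ $t$ with $\lambda(t)\neq0$,
\[
\Hn(\partial^*U_t\setminus\Reg_t)=0\qquad\text{and}\qquad
\theta=1\quad\Hn\text{-a.e.\ on }\partial^*U_t .
\]
\item[(b)] For a.e.\ $t$, $\Hn$-a.e.\ point of $\partial^*U_t$ with $\theta=1$
belongs to $\Reg_t$. The set $\Reg$ is relatively open and dense in the support
of $\|\nabla\chi_{U_t}\|\,dt$.
\item[(c)] For a.e.\ $t$, both identities in \eqref{vpmcf} hold, the first
$\Hn$-a.e., with $M_t$ replaced by $\partial^*U_t$.
\item[(d)] If $\Per(U_0)<2^{-n}\omega_n$, then $\{t>0\mid\lambda(t)=0\}$ has finite
measure.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
Let $U_0$ be admissible and $\eta>0$. There is a global $L^2$-flow starting from
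$U_0$, made of finitely many phase field solutions on consecutive time intervals,
such that $U_t$ is continuous in $L^1$, the properties (a)--(c) hold, and
\[
\mu_t(\Omega\setminus\Reg_t)\le\eta\qquad\text{for a.e.\ }t>0 .
\]
\end{theorem}

For the last result let $R\in(0,\frac12)$ be such that balls of radius $R$ are the
only sets of least perimeter in $\Omega$ with their volume. This holds for all
small $R$ \cite{MJ}.

\begin{theorem}\label{main3}
For every $\tau>0$ there is $\delta=\delta(d,R,\tau)>0$ with the following
property. If $|U_0|=|B_R|$ and $\Per(U_0)\le\Per(B_R)+\delta$, then for every
phase field solution $\{\Gamma_t\}_{t\ge\tau}$ is a smooth solution of
\eqref{vpmcf}, $\mu_t=\Hn\lfloor_{\Gamma_t}$ for a.e.\ $t\ge\tau$, and $\Gamma_t$
converges exponentially fast to a sphere.
\end{theorem}

\section{Estimates for the distance function}

\subsection{Density estimates}
Fix a phase field solution and put
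$\mathcal D=\mu_0(\Omega)-\inf_t\mu_t(\Omega)$. By (T1), after passing to a further
subsequence, $|\lambda^\eps|^2dt$ converges to a Radon measure
$\gamma\ge\lambda^2dt$. From (T1), (T2) and (T4) we obtain
\begin{gather}
\gamma([s,t])\le C_0(t-s+\sigma\mathcal D),\qquad
\int|\vec v|^2d\mu\le\mathcal D,\label{gamma}\\
G_t(y,a)\le e^{\gamma([s,t])/2}\,G_s(y,a+t-s).\label{mono}
\end{gather}
Let $\tau\in(0,1]$. Constants with subscript $\tau$ depend only on $\tau$, $d$,
$C_0$ and an upper bound for $\Per(U_0)$. Taking $s=t-\tau$ in \eqref{mono} gives
$G_t(y,a)\le C_\tau$ for $t\ge\tau$ and $a\le2$. Hence, for $t\ge\tau$ and
$r,a\le1$,
\begin{equation}\label{upper}
\mu_t(B_r(y))\le C_\tau r^n,\qquad
\int_{|x-y|\ge L\sqrt a}\frac{e^{-|x-y|^2/4a}}{(4\pi a)^{n/2}}\,d\mu_t
\le C_\tau e^{-L^2/8}.
\end{equation}

\subsection{Convergence to the signed distance}
Define $z^\eps$ by $\varphi^\eps=\tanh(z^\eps/\eps)$. Then (T1) and \eqref{ac} say
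that
\begin{equation}\label{zeps}
|\nabla z^\eps|\le1,\qquad
z^\eps_t-\Delta z^\eps=\lambda^\eps+\frac{2\varphi^\eps}\eps(1-|\nabla z^\eps|^2).
\end{equation}
The density of $\mu_t^\eps$ is at most $C\eps^{-1}e^{-4|z^\eps|/\eps}$. Since
$\int k(\varphi^\eps)\,dx$ stays away from $\pm2/3$ by (T1), we have
$\min_\Omega|z^\eps(\cdot,t)|\le1$ for all $t$ when $\eps$ is small. So $z^\eps$ is
uniformly bounded.

Let $Z\subset\Omega\times(0,\infty)$ be the set of points all of whose
neighborhoods meet $\{|\varphi^\eps|\le\frac12\}$ for infinitely many $\eps$. It is
relatively closed. Near a point outside $Z$, the function $\varphi^\eps$ has a
constant sign for small $\eps$, and by (T3) this sign is eventually independent of
$\eps$. Thus the complement of $Z$ splits into two open sets $O^\pm$. For every
$t$ we have $\chi_{U_t}=1$ a.e.\ on $O_t^+$ and $\chi_{U_t}=0$ a.e.\ on $O_t^-$. In
particular $Z_t\ne\emptyset$. We set
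\[
z(x,t)=\pm\dist(x,Z_t)\ \text{ on }O^\pm,\qquad z=0\ \text{ on }Z .
\]
This function is $1$-Lipschitz in $x$, and $|z|$ is lower semicontinuous.

\begin{proposition}\label{dist}
The following hold.
\begin{enumerate}
\item There are $c_\tau,L_\tau>0$ such that, if $(x,t)\in Z$ and
$\tau\le s<t\le s+1$, then
\begin{equation}\label{clear}
\mu_s\big(B_{L_\tau\sqrt{t-s}}(x)\big)\ge c_\tau(t-s)^{n/2}.
\end{equation}
\item $Z=\Gamma$, this set has Lebesgue measure zero, and $z$ is left continuous in
$t$.
\item $z^\eps\to z$ a.e.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) This is the usual clearing-out argument \cite{I}. Take $(x_j,t_j)\to(x,t)$ and
$\eps_j\to0$ with $|\varphi^{\eps_j}(x_j,t_j)|\le\frac12$. Then
$|z^{\eps_j}(\cdot,t_j)|\le2\eps_j$ on $B_{\eps_j}(x_j)$, so
$G^{\eps_j}_{t_j}(x_j,\eps_j^2)\ge c(d)>0$. By (T2),
$G_s(x,t-s)\ge c(d)e^{-\gamma([s,t])/2}$. Now \eqref{clear} follows from
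\eqref{gamma} and the second estimate in \eqref{upper}.

(2) We first claim that for $X_0=(x_0,t_0)\in O^\pm$,
\begin{equation}\label{barrier}
\liminf_{\eps\to0,\ X\to X_0}\pm z^\eps(X)\ge|z(X_0)| .
\end{equation}
Consider $O^+$ and let $0<\rho<z(X_0)$. For some $a>0$, we have
$\varphi^\eps\ge\frac12$ on the cylinder $\overline B_\rho(x_0)\times[t_0-a,t_0+a]$
for all small $\eps$. For $\kappa\in(0,1)$ put
\[
\underline z=(1-\kappa)\big(\rho-\sqrt{\kappa^2+|x-x_0|^2}\big)-\rho(t-t_0)^2/a^2 .
\]
Then $\underline z\le0<z^\eps$ on the boundary of the cylinder. At an interior
minimum of $z^\eps-\underline z$, \eqref{zeps} would give
$\underline z_t-\Delta\underline z\ge\kappa/\eps-C\eps^{-\alpha/2}$, which is false
for small $\eps$. Hence $z^\eps\ge\underline z$, and \eqref{barrier} follows. The
case of $O^-$ is symmetric.

By \eqref{barrier}, $\spt\mu_t\subset Z_t$ for every $t>0$. Integrating
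\eqref{clear} in $s$ gives
\begin{equation}\label{lower}
\mu(Q_r(X))\ge c_\tau r^{n+2}\qquad(X=(x,t)\in Z,\ t\ge2\tau,\ r^2\le\tau),
\end{equation}
with a new constant $c_\tau$. Thus $Z=\Gamma$. As $Q_r$ has Lebesgue measure
$Cr^{n+3}$, a covering argument shows that $Z$ is a null set. Also \eqref{clear}
gives $|z(x,s)|\le|z(x,t)|+L_\tau\sqrt{t-s}$ for $s<t$ near $t$. Together with
lower semicontinuity and the openness of $O^\pm$, this proves left continuity.

(3) Let $B$ be a ball with rational center and radius. If $\mu_t(2B)=0$, then
\eqref{clear} shows that $Z_{t'}\cap B=\emptyset$ for all $t'>t$ close to $t$. So
there are only countably many $t$ with $\mu_t(2B)=0$ and $Z_t\cap B\neq\emptyset$.
Hence $Z_t=\spt\mu_t$ for all but countably many $t$. For such $t$ and $y\in Z_t$
we have $z^\eps(y,t)\to0$, since otherwise $\mu_t$ would vanish near $y$.
Therefore $\limsup|z^\eps(x,t)|\le|z(x,t)|$ for all $x$, and \eqref{barrier}
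completes the proof.
\end{proof}

By (2), an inequality between $z$ and a continuous function that holds a.e.\ in an
open set holds everywhere in it. Also $|\nabla z|=1$ a.e.

\begin{lemma}\label{crude}
In the sense of distributions,
$(\partial_t-\Delta)|z|\ge\lambda\sgn z-2\mu$. In particular, $z-\Lambda$ is
supercaloric in $O^+$ and subcaloric in $O^-$.
\end{lemma}

\begin{proof}
Let $F_\eps(s)=\frac32\int_0^sk(\tanh(a/\eps))\,da$. Then $F_\eps(s)\to|s|$
uniformly. The function $F_\eps'(z^\eps)=\frac32k(\varphi^\eps)$ has the sign of
$\varphi^\eps$, and
$F_\eps''(z^\eps)|\nabla z^\eps|^2=\frac32\eps|\nabla\varphi^\eps|^2$. By
\eqref{zeps} and (T1),
\[
(\partial_t-\Delta)F_\eps(z^\eps)\ge\tfrac32k(\varphi^\eps)\lambda^\eps
-\tfrac32\eps|\nabla\varphi^\eps|^2\ge\tfrac32k(\varphi^\eps)\lambda^\eps-2\mu_t^\eps .
\]
Since $\frac32k(\varphi^\eps)\to\sgn z$ strongly in $L^2_{loc}$, we can pass to the
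limit.
\end{proof}

\subsection{Removal of the multiplicity}
For $X_0=(x_0,t_0)$ and $r>0$, the rescaled flow is given by
\[
z^r(x,t)=r^{-1}z(x_0+rx,t_0+r^2t),\qquad\lambda^r(t)=r\lambda(t_0+r^2t),
\]
and $\mu^r_t(E)=r^{-n}\mu_{t_0+r^2t}(x_0+rE)$. Let $S(x,t)$ denote the approximate
tangent plane of $\mu_t$ at $x$, identified with the projection onto it. Put
\[
m_t=\theta^{-1}\mu_t=\Hn\lfloor_{M_t},\qquad dm=dm_tdt .
\]
Note that $\|\nabla\chi_{U_t}\|\le m_t$ for a.e.\ $t$. By (T5) there is a set
$\mathcal T\subset(0,\infty)$ of full measure such that, for $s<t$ in $\mathcal T$
and $\phi\in C^1(\Omega)$,
\begin{equation}\label{cont}
\mu_t(\phi)-\mu_s(\phi)=\int_{\Omega\times(s,t)}
\big(\nabla\phi\cdot\vec v\,d\mu+\phi\,d\beta\big).
\end{equation}

The next lemma says that the blow-up at almost every point is a static plane; see
\cite{LW} for this fact in the case of Brakke flows.

\begin{lemma}\label{generic}
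For $\mu$-a.e.\ $X_0$, with $\theta_0=\theta(X_0)$ and $\Pi=S(X_0)$, the following
hold as $r\to0$.
\begin{enumerate}
\item $t_0$ is a Lebesgue point of $\lambda$, $\gamma(\{t_0\})=0$, and
$|\beta|(Q_r(X_0))=O(r^{n+2})$.
\item $\mu^r_t\to\theta_0\Hn\lfloor_\Pi$, uniformly for bounded $t$ with
$t_0+r^2t\in\mathcal T$.
\item $|z^r|\to\dist(\cdot,\Pi)$ locally uniformly. If $x_0\in\partial^*U_{t_0}$,
then $\Pi=\vec\nu^\perp$ and $z^r\to\vec\nu\cdot x$.
\item $X_0$ is a Lebesgue point of $1/\theta$, $S$, $\vec h$ and $\vec v$ with
respect to $\mu$ and the cylinders $Q_r$. In particular
$r^{-n-2}m(Q_r(X_0))\to2\omega_n$.
\end{enumerate}
We call such points \emph{generic}.
\end{lemma}

\begin{proof}
By \eqref{upper}, $\mu(Q_r)\le Cr^{n+2}$ locally. The $5r$-covering lemma then shows
that any Radon measure gives $Q_r(X_0)$ mass $O(r^{n+2})$ for $\mu$-a.e.\ $X_0$. We
apply this to $|\beta|+|\vec v|\mu$ and obtain (1). We may assume that
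$t_0\in\mathcal T$ and that $\mu_0^r\to\theta_0\Hn\lfloor_\Pi$. For
$\phi\in C^1_c(\R^d)$, \eqref{cont} gives $\mu_t^r(\phi)-\mu_0^r(\phi)=O(r)$, which
proves (2).

By (2) and \eqref{lower}, on compact sets the rescaled $\Gamma$ eventually lies in
any given neighborhood of $\Pi\times\R$. By (2), its slices come close to every
point of $\Pi$ for a.e.\ $t$. This proves the first part of (3). Each side of that
neighborhood is connected, so it lies in $O^+$ or in $O^-$. If
$x_0\in\partial^*U_{t_0}$, the blow-up of $U_{t_0}$ is the half-space
$\{\vec\nu\cdot x>0\}$, and the second part follows.

By (2), $r^{-n-2}\mu(Q_r(X_0))\to2\omega_n\theta_0$ for $\mu$-a.e.\ $X_0$. So $\mu$ is
asymptotically doubling for the parabolic metric, and the differentiation theorems
for functions and measures hold \cite[2.8.17 and 2.9]{F}. This gives (4).
\end{proof}

\begin{proposition}\label{keyprop}
In the sense of distributions,
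$(\partial_t-\Delta)|z|\ge\lambda\sgn z-2m$.
\end{proposition}

\begin{proof}
By Lemma \ref{crude}, $\Xi=(\partial_t-\Delta)|z|-\lambda\sgn z$ is a signed Radon
measure, and $\Xi=f\mu+\Xi_s$ with $\Xi_s\ge0$ singular with respect to $\mu$. At
$\mu$-a.e.\ $X_0$, the rescalings of $\Xi$ with the factor $r^{-n-2}$ converge to
$f(X_0)\theta_0\Hn\lfloor_\Pi\,dt$. These rescalings equal
$(\partial_t-\Delta)|z^r|-\lambda^r\sgn z^r$. By Lemma \ref{generic} they converge to
$-\Delta\dist(\cdot,\Pi)=-2\Hn\lfloor_\Pi\,dt$. Hence $f=-2/\theta$.
\end{proof}

\section{Local regularity}

In this section $C$ depends only on $d$, and $C_N$ only on $d$ and $N$. A
\emph{model} is a caloric polynomial of the form
\[
b(x,t)=e\cdot x+\tfrac12Ax\cdot x+t\tr A,\qquad|e|=1,\quad A=A^T,\quad Ae=0 .
\]

\subsection{Approximation by caloric functions}
We consider a rescaled flow defined on $Q_2$, drop the superscript $r$, and
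normalize $\Lambda(0)=0$. For small $\eta>0$ we assume that, for some model $b$ and
some $\delta\in(0,\eta]$,
\begin{equation}\label{H}
|z-\Lambda-b|\le\delta\ \text{ on }Q_2,\qquad|A|^2\le\eta\delta,\qquad
\int_{-4}^4|\lambda|\,dt\le\eta .
\end{equation}
Choose coordinates with $e=e_d$ and put $g=\Lambda+b$ and $w=z-g$. In $Q_2$ we have
$\partial_dg=1$ and $|g-x_d|\le C\eta$. Also $\{\pm g>\delta\}\subset O^\pm$, so
$\Gamma\subset\{|x_d|\le C\eta\}$. The function $w$ is non-increasing in $x_d$. It is
supercaloric in $\{g>\delta\}$ and subcaloric in $\{g<-\delta\}$.

The function $\psi$ passes from $0$ to $1$ along each vertical segment. Hence, for
a.e.\ $t$ and all Borel sets $E\subset B'_{3/2}$,
\begin{equation}\label{cross}
m_t(E\times(-1,1))\ge\|\nabla\chi_{U_t}\|(E\times(-1,1))\ge\Ln(E).
\end{equation}
Thus $\xi_t(E):=m_t(E\times(-1,1))-\Ln(E)$ is a non-negative measure.

\begin{lemma}\label{gauss}
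Let $N\in\N$. Assume \eqref{H}, that $\theta\ge N$ a.e.\ on $\partial^*U_t\cap B_2$
for a.e.\ $|t|<4$, and that $G_t(y,\eta)\le N+\eta$ for all $(y,t)\in Q_2$. Then
$m(Q_1)\le2\omega_n+C_N\eta$.
\end{lemma}

\begin{proof}
We have $\mu_t\ge m_t+(N-1)\|\nabla\chi_{U_t}\|$ in $B_2$. By \eqref{cross}, the
vertical projection of $\mu_t$ restricted to $B'_{3/2}\times(-1,1)$ is at least
$N\Ln+\xi_t$. Let $K_\eta$ be the heat kernel of $\R^n$ at time $\eta$. On $\Gamma$
we have $e^{-x_d^2/4\eta}\ge1-C\eta$, and the integral of $K_\eta$ outside
$B'_{1/4}$ is at most $C\eta$. For $|y'|<5/4$ we therefore get
\[
N+\eta\ge G_t((y',0),\eta)\ge(1-C\eta)\Big(N(1-C\eta)+\int K_\eta(x'-y')\,d\xi_t(x')\Big).
\]
So the last integral is at most $C_N\eta$. Integrating over $y'\in B'_{5/4}$ gives
$\xi_t(B_1')\le C_N\eta$, and the claim follows.
\end{proof}

\begin{lemma}\label{approx}
For every $\kappa>0$ there is $\eta=\eta(d,\kappa)>0$ with the following property.
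If \eqref{H} holds and $m(Q_1)\le2\omega_n+\eta$, then there is a caloric function
$u(x',t)$ on $\{|x'|<\frac34,\ |t|<\frac9{16}\}$ with $|u|\le\delta$ and
$|w-u|\le\kappa\delta$ on $Q_{1/2}$.
\end{lemma}

\begin{proof}
Let $\mathcal C_\rho=\{|x'|<\rho,\ |x_d|<\rho,\ |t|<\rho^2\}$. The main point is the
estimate
\begin{equation}\label{match}
\int_{\mathcal C_{3/4}}|\partial_dw|\le C\eta^{1/4}\delta .
\end{equation}
Put $K=\eta^{-1/4}$, $\ell=K\delta\le\eta^{3/4}$ and
$L=\mathcal C_1\cap\{|z|<\ell\}$. The vertical sections of $L$ have length at most
$4\ell$ and lie in $\{|x_d|<\frac12\}$.

\emph{Step 1: the layer $L$.} Fix a smooth function $\phi(x',t)$ with values in
$[0,1]$, supported in $B'_{7/8}\times(-1,1)$ and equal to $1$ on
$\mathcal C_{3/4}$. The part of $\Gamma\cap\mathcal C_1$ with $|x'|<1-C\eta$ lies in
$Q_1$. Hence $\int_{-1}^1\xi_t(B'_{1-C\eta})\,dt\le C\eta$, and
\begin{equation}\label{size}
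\int_{\mathcal C_1}\phi\,dm\le\int\phi\,dx'dt+C\eta .
\end{equation}
Let $\Phi(s)=-(\ell-s)_+^2/2\ell$. On $[0,\ell)$ we have $0\le\Phi'\le1$ and
$\Phi''=-1/\ell$. Proposition \ref{keyprop} and $|\nabla z|=1$ give
\[
(\partial_t-\Delta)\Phi(|z|)\ge\ell^{-1}\chi_L-|\lambda|\chi_L-2m
\qquad\text{in }\mathcal C_1 .
\]
(Apply the chain rule to a mollification of $|z|$ and use Fatou's lemma.) Both
sides vanish for $|x_d|\ge\frac12$, so we may test with $\phi$. Using
$|\Phi(|z|)|\le\ell\chi_L$ and \eqref{size}, we find
\[
\frac1\ell\int_L\phi\le2\int\phi\,dx'dt+C(\eta+\ell^2).
\]
On each vertical segment the truncation of $z$ at $\pm\ell$ passes from $-\ell$ to
$\ell$. So $\int_L\phi\,\partial_dz=2\ell\int\phi\,dx'dt$. Since
$|\partial_dw|=1-\partial_dz$, subtraction gives
\[
\int_L\phi\,|\partial_dw|\le C\ell(\eta+\ell^2)\le C\eta^{3/4}\delta .
\]

\emph{Step 2: outside $L$.} From $|e_d+Ax+\nabla w|=1$ and $Ax\cdot e_d=0$,
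\begin{equation}\label{eik}
|\partial_dw|=\tfrac12|Ax+\nabla w|^2\le|\nabla w|^2+C\eta\delta\qquad\text{a.e.}
\end{equation}
Let $\zeta_0\in C_c^\infty(\mathcal C_1)$ be a cut-off function equal to $1$ on
$\mathcal C_{3/4}$, and put
\[
\zeta=\zeta_0\min\Big\{1,\frac{(g-2\delta)_+}{(K-3)\delta}\Big\}.
\]
We have $|\nabla g|\le2$ and $|g_t|\le|\lambda|+C$. Integrating first in $x_d$, we get
$\int|\nabla\zeta|^2\le C(1+(K\delta)^{-1})$ and $\int|\zeta_t|\le C$. The function
$\delta-w$ takes values in $[0,2\delta]$ and is subcaloric near $\spt\zeta$.
Caccioppoli's inequality gives
\[
\int|\nabla w|^2\zeta^2\le C\delta^2\int\big(|\nabla\zeta|^2+|\zeta_t|\big)
\le C\eta^{1/4}\delta .
\]
The same argument applies to $\delta+w$ in $\{g<-\delta\}$. Since
$|g|\ge(K-1)\delta$ outside $L$, these bounds, \eqref{eik} and Step 1 prove
\eqref{match}.

\emph{Step 3: compactness.} Suppose the lemma fails for a sequence of flows with
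$\eta_j\to0$. Along a subsequence, $w_j/\delta_j$ converges weakly$^*$ in
$L^\infty(\mathcal C_{3/4})$ to a function $u$ with $|u|\le1$. By \eqref{match}, $u$
does not depend on $x_d$. It is supercaloric in $\{x_d>0\}$ and subcaloric in
$\{x_d<0\}$. Hence it is caloric.

Put $f_j=w_j/\delta_j-u$. Take a cut-off function
$\zeta\in C_c^\infty(\mathcal C_{3/4}\cap\{x_d>\frac14\})$ equal to $1$ near
$E=\{|x'|\le\frac12,\ \frac12\le x_d\le\frac58,\ |t|\le\frac14\}$. For large $j$,
$f_j$ is supercaloric near $\spt\zeta$. If $\Psi$ is the heat kernel of $\R^d$, then
\[
\zeta f_j\ge\Psi*\big(f_j(\zeta_t+\Delta\zeta)-2\Div(f_j\nabla\zeta)\big)
\qquad\text{a.e.}
\]
On $E$ the right-hand side is the integral of $f_j$ against a smooth kernel, so it
tends to $0$ uniformly. Thus $f_j\ge-o(1)$ on $E$. Since $f_j$ is non-increasing in
$x_d$, the same bound holds on $\mathcal C_{1/2}$. In the same way, starting from
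$\{x_d<0\}$, we get $f_j\le o(1)$ on $\mathcal C_{1/2}$. So $\delta_ju$ has the
required properties for large $j$, a contradiction.
\end{proof}

\subsection{Second order expansion}
We return to the unscaled flow. For $X_0\in\Gamma$, a cylinder
$Q=Q_\rho(X_0)\subset\{t>0\}$, and $r,\eta>0$, we consider three conditions.
\begin{enumerate}
\item[(F)] $|z-\Lambda+\Lambda(t_0)-e\cdot(x-x_0)|\le\eta r$ on $Q$ for some unit
vector $e$, and $\int_{|t-t_0|<\rho^2}\lambda^2dt\le\eta^2$.
\item[(S)] $m(Q_s(X_0))\le(2\omega_n+\eta)s^{n+2}$ for all $s\le r$.
\item[(G$_N$)] $\theta\ge N$ a.e.\ in $Q$ with respect to
$\|\nabla\chi_{U_t}\|\,dt$, and $G_t(y,a)\le N+\eta$ for all $(y,t)\in Q$ and
$a\le r^2$.
\end{enumerate}

\begin{proposition}\label{expand}
For every $N\in\N$ there is $\eta_N>0$ with the following property. Let
$\eta\le\eta_N$ and $Q=Q_{2r}(X_0)$. Assume (F), and either (S) or (G$_N$). Then
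there is a model $b_{X_0}$, with coefficients $e_{X_0}$ and $A_{X_0}$, such that
$|e_{X_0}-e|+r|A_{X_0}|\le C\eta$ and, for $X\in Q$,
\begin{equation}\label{expansion}
|z(X)-\Lambda(t)+\Lambda(t_0)-b_{X_0}(X-X_0)|\le C\eta r^{-3/2}|X-X_0|^{5/2}.
\end{equation}
\end{proposition}

\begin{proof}
We first describe one step. Suppose that Lemma \ref{approx} applies with constants
$\kappa$ and $\eta_*$, and that $0\in\Gamma$. Then $w(0)=0$, so
$|u(0)|\le\kappa\delta$. Let $p=\nabla u(0)$ and $B=\nabla^2u(0)$. We have
$p\cdot e=0$, $Be=0$ and $|p|+|B|\le C\delta$. For $\vartheta\le\frac14$,
\[
|u-u(0)-p\cdot x-\tfrac12Bx\cdot x-t\tr B|\le C\vartheta^3\delta
\qquad\text{on }Q_{2\vartheta}.
\]
Let $b'$ be the model with $e'=(e+p)/|e+p|$ and $A'=\pi(A+B)\pi$, where $\pi$ is the
projection onto $e'^\perp$. Since $|A|\le\eta_*$, we have
$|e'-e-p|+|A'-A-B|\le C\eta_*\delta$. Hence
\[
|z-\Lambda-b'|\le(2\kappa+C\vartheta^3+C\eta_*)\delta\le\vartheta^{5/2}\delta
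\qquad\text{on }Q_{2\vartheta},
\]
if we choose first $\vartheta$, then $\kappa$, then $\eta_*$ small, depending only on
$d$. Also $|e'-e|+|A'-A|\le C\delta$.

Now normalize $X_0=0$, $r=1$ and $\Lambda(0)=0$. Put $r_j=\vartheta^j$ and
$\delta_j=\eta\vartheta^{3j/2}$. We construct models $b_j$, starting from
$b_0=e\cdot x$, such that
\[
|z-\Lambda-b_j|\le\delta_jr_j\ \text{ on }Q_{2r_j},\qquad
|e_{j+1}-e_j|+r_j|A_{j+1}-A_j|\le C\delta_j .
\]
Fix $\eta'\le\eta_*$ so small that Lemma \ref{gauss} applies and $C_N\eta'\le\eta_*$.
Suppose that $b_0,\dots,b_j$ have been found. Summing the increments gives
$|A_j|\le C\eta$, with $C$ independent of $j$. So $|r_jA_j|^2\le C\eta\delta_j$. The
integral of $\lambda^2$ is scale invariant. Therefore, if $\eta_N$ is small, the flow
rescaled by $r_j$ satisfies \eqref{H} with $\eta'$ and $\delta_j$. It also satisfies
$m(Q_1)\le2\omega_n+\eta_*$, directly in case (S) and by Lemma \ref{gauss} in case
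(G$_N$). The step above produces $b_{j+1}$.

The models converge to a model $b_{X_0}$ with $|b_{X_0}-b_j|\le C\delta_jr_j$ on
$Q_{2r_j}$. This proves \eqref{expansion}.
\end{proof}

\subsection{Smoothness}

\begin{theorem}\label{epsreg}
For every $N\in\N$ there is $\eta=\eta(d,N)>0$ with the following property. Let
$X_0\in\Gamma$, and assume (F) and (G$_N$) with $Q=Q_{4r}(X_0)$. Then
$\Gamma\cap Q_r(X_0)\subset\Reg$, and $\mu_t=N\Hn\lfloor_{\Gamma_t}$ in $B_r(x_0)$
for a.e.\ $|t-t_0|<r^2$. Moreover $|\nabla^2z|\le C/r$ on
\[
\mathcal N=Q_{3r/2}(X_0)\cap\{|e\cdot(x-x_0)|<r/8\}.
\]
\end{theorem}

\begin{proof}
Normalize $X_0=0$, $r=1$ and $\Lambda(0)=0$, and put $u=z-\Lambda$. Proposition
\ref{expand} applies at every $Y\in\Gamma\cap Q_2$, with $2\eta$ in place of $\eta$.
Let $Y=(y,s)$ and $Y'=(y',s')$ be two such points with $\rho=|Y-Y'|\le1$. Comparing
the two expansions on $Q_\rho(Y')$, we get
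\begin{equation}\label{jets}
|A_{Y'}-A_Y|\le C\eta\rho^{1/2},\qquad
|e_{Y'}-e_Y-A_Y(y'-y)|\le C\eta\rho^{3/2}.
\end{equation}
Evaluating the expansion about $Y$ at $Y'$, we get
\begin{equation}\label{ongamma}
|\Lambda(s')-\Lambda(s)+b_Y(Y'-Y)|\le C\eta\rho^{5/2}.
\end{equation}
Since $|\Lambda(s')-\Lambda(s)|\le\eta\rho$, this implies
$|e\cdot(y'-y)|\le C\eta\rho$. Thus $\Gamma$ is a graph over $e^\perp\times\R$, with
a small Lipschitz constant for the parabolic metric. By \eqref{jets} and
\eqref{ongamma}, each $\Gamma_s$ is of class $C^{2,1/2}$. Its unit normal is $e_Y$,
and the tangential derivative of this normal is $A_Y$.

For $X=(x,t)\in\mathcal N$, let $y$ be a nearest point of $\Gamma_t$, and put
$Y=(y,t)$. Then
\begin{equation}\label{foot}
x=y+z(X)e_Y .
\end{equation}
The function $z$ is Lipschitz on $\mathcal N$ for the parabolic metric, because the
graph is. By \eqref{foot} and \eqref{jets}, $Y$ is unique and is a Lipschitz function
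of $X$. The standard formulas for the distance function \cite[Section 14.6]{GT} give
\[
\nabla u=e_Y,\qquad\nabla^2u=A_Y(I+zA_Y)^{-1}.
\]

To compute $u_t$, let $X'=(x,t')$ have foot point $Y'=(y',t')$, and put $a=|t'-t|$.
Then $|Y-Y'|\le Ca^{1/2}$, and \eqref{foot} gives
\[
y'-y=(z(X)-z(X'))e_Y-z(X')(e_{Y'}-e_Y).
\]
Apply $A_Y$, which is small and annihilates $e_Y$. With \eqref{jets} we obtain
$|e_{Y'}-e_Y|+|A_Y(y'-y)|\le Ca^{3/4}$. It follows that
$e_Y\cdot(y'-y)=z(X)-z(X')+O(a^{3/2})$. Now \eqref{ongamma} becomes
\[
u(X')-u(X)=(t'-t)\tr A_Y+O(a^{5/4}).
\]
So $u_t=\tr A_Y$. Thus $u_t$ and $\nabla^2u$ are $\frac12$-H\"older continuous in
$\mathcal N$ for the parabolic metric. As in \cite{EvS,DLN}, $u$ solves
\[
u_t=\tr\Big[\nabla^2u\,\big(I-(u+\Lambda(t))\nabla^2u\big)^{-1}\Big].
\]
This equation is uniformly parabolic along $u$. It is smooth in $u$ and $\nabla^2u$,
and $\Lambda$ is Lipschitz for the parabolic metric. The spatial difference quotients
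of $u$ therefore solve linear equations with H\"older coefficients. By the Schauder
estimates and induction, all $\nabla^lu$ and $\nabla^lu_t$ are continuous. On $\Gamma$
the equation reads $u_t=\Delta u$. Hence $\Gamma\cap Q_1\subset\Reg$.

Finally, $\Gamma_t=\partial^*U_t$ in $B_1$. For a.e.\ $t$ and a.e.\ $y\in\Gamma_t\cap B_1$,
we have $N\le\theta(y,t)=\lim_{a\to0}G_t(y,a)<N+1$.
\end{proof}

\section{Proofs of main theorems}

\begin{proof}[Proof of Theorem \ref{main1}]
\emph{Step 1: the motion law and the multiplicity.} Let $X_0$ be a generic point with
$x_0\in\partial^*U_{t_0}$ at which \eqref{weaklaw} holds. Choose coordinates with
$X_0=0$ and $\vec\nu(X_0)=e_d$, and put $\lambda_0=\lambda(t_0)$. By Lemma
\ref{generic}, (F) and (S) hold for small $r$. So Proposition \ref{expand} applies,
whatever the value of $\theta_0$. By Lemma \ref{generic}(3), the resulting model has
$e_{X_0}=e_d$. Write $A=A_{X_0}$. Since $z=0$ on $\Gamma$ and
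$\Lambda(t)-\Lambda(0)=\lambda_0t+o(t)$, the expansion \eqref{expansion} gives
\begin{equation}\label{height}
x_d=q(x',t)+o(r^2)\ \text{ on }\Gamma\cap Q_r,\qquad
q=-\tfrac12Ax'\cdot x'-(\lambda_0+\tr A)t .
\end{equation}
Take $\phi\in C_c^\infty(Q_1)$ with $\int_{\{x_d=0\}}\phi\,dx'dt=1$, and put
$\phi_r(x,t)=\phi(x/r,t/r^2)$.

The tangential divergence of $x_d\nabla\phi_r-\phi_re_d$ along a plane $S$ equals
$x_d\,S\cdot\nabla^2\phi_r$. By the definition of $\vec h$,
\[
\int x_d\,S\cdot\nabla^2\phi_r\,d\mu
=\int\big(\phi_r\,\vec h\cdot e_d-x_d\,\vec h\cdot\nabla\phi_r\big)\,d\mu .
\]
Divide by $\theta_0r^{n+2}$ and let $r\to0$. By \eqref{height} and Lemma
\ref{generic},
\[
\vec h(X_0)\cdot e_d=\int_{\{x_d=0\}}q\,\Delta_{x'}\phi\,dx'dt=-\tr A .
\]
Next we test (T5) with $x_d\phi_r$:
\[
\int\big(x_d\,\partial_t\phi_r+\phi_r\,\vec v\cdot e_d
+x_d\,\vec v\cdot\nabla\phi_r\big)\,d\mu=-\int x_d\phi_r\,d\beta .
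\]
The measure $\beta$ is supported in $\Gamma$, so the right-hand side is $O(r^{n+4})$.
The same limit gives
\[
\vec v(X_0)\cdot e_d=-\int_{\{x_d=0\}}q\,\phi_t\,dx'dt=-\lambda_0-\tr A
=\vec h(X_0)\cdot e_d-\lambda_0 .
\]
Comparing with \eqref{weaklaw}, we conclude that
\begin{equation}\label{mult}
\lambda(t)\,(1-1/\theta)=0\qquad\Hn\text{-a.e.\ on }\partial^*U_t,
\text{ for a.e.\ }t .
\end{equation}
Hence $\vec v=\vec h-\lambda\vec\nu$ there. Since $|U_t|$ is constant, (T5) gives
$\int_{\partial^*U_t}\vec v\cdot\vec\nu\,d\Hn=0$ for a.e.\ $t$. This is the formula for
$\lambda$, and (c) is proved.

\emph{Step 2: regular points.} Let $X_0$ be generic, with $x_0\in\partial^*U_{t_0}$
and $\theta_0=N$. Suppose that $\theta\ge N$ a.e.\ on the phase boundary near $X_0$. We
claim that $X_0\in\Reg$.

By Lemma \ref{generic}, (F) holds on $Q_{4r}(X_0)$ for small $r$. Choose
$s\in\mathcal T$ with $17r^2<t_0-s<18r^2$. For $(y,t)\in Q_{4r}(X_0)$ and $a\le r^2$,
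\eqref{mono} gives
\begin{equation}\label{back}
G_t(y,a)\le e^{\gamma([s,t])/2}G_s(y,a+t-s),\qquad r^2\le a+t-s\le35r^2 .
\end{equation}
The exponential tends to $1$ as $r\to0$, because $\gamma(\{t_0\})=0$. The Gaussian
integrals of a plane are at most $1$. So, by Lemma \ref{generic}(2) and \eqref{upper},
the right-hand side of \eqref{back} is at most $N+o(1)$, uniformly in $y$, $t$ and
$a$. Thus (G$_N$) holds for small $r$, and Theorem \ref{epsreg} proves the claim.

For $N=1$ the lower bound on $\theta$ is automatic. This proves the first assertion of
(b), and (a) follows from \eqref{mult}. By its definition, $\Reg$ is a relatively open
subset of the support of $\|\nabla\chi_{U_t}\|\,dt$. Let $O$ be an open set that meets
this support, and let $N$ be the essential infimum of $\theta$ in $O$ with respect to
that measure. As $\theta$ is integer valued, $O$ contains a generic point of the phase
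boundary with $\theta_0=N$. This point is regular, which completes (b).

\emph{Step 3: the set $\{\lambda=0\}$.} By the isoperimetric inequality and (T1),
$0<c\le\mu_t(\Omega)\le\Per(U_0)$ for all $t$. By the monotonicity formula in a ball
of radius $\frac12$, a non-zero stationary integral varifold in $\Omega$ has mass at
least $2^{-n}\omega_n$. If $\Per(U_0)<2^{-n}\omega_n$, Allard's compactness theorem
\cite{A} therefore gives $c'>0$ with $\int|\vec h|^2d\mu_t\ge c'$ for a.e.\ $t$. When
$\lambda(t)=0$ we have $\vec v=\vec h$. So \eqref{gamma} gives
$|\{\lambda=0\}|\le\mathcal D/c'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take a phase field solution starting from $U_0$, and put
$\mathcal E(t)=\mu_t(\Omega)-\Per(U_t)$. By Theorem \ref{main1}(b), for a.e.\ $t$,
\[
\mu_t(\Omega\setminus\Reg_t)\le\mu_t(\Omega\setminus\partial^*U_t)
+2\int_{\partial^*U_t}(\theta-1)\,d\Hn\le2\mathcal E(t).
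\]
Let $t_1=\inf\{t\ge0\mid\mathcal E(t)>\eta/2\}$. If $t_1=\infty$, we are done.
Otherwise, $\mu_t(\Omega)\le\Per(U_0)$ and the lower semicontinuity of the perimeter
give
\[
\Per(U_{t_1})\le\Per(U_0)-\eta/2 .
\]
In particular $t_1>0$, and $U_{t_1}$ is admissible by (T3) and \eqref{upper}. We keep
the solution on $[0,t_1)$, continue with a phase field solution starting from
$U_{t_1}$, and repeat. There are at most $2\Per(U_0)/\eta$ restarts. At a restart
$U_t$ is continuous, and $\beta$ acquires an additional term of mass at most
$2\Per(U_0)$. So the result is an $L^2$-flow with the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We may assume $\tau\le1$. Consider any sequence of solutions with $\delta_j\to0$, and
any times $t_j\ge\tau$. For all $t$,
\[
\Per(B_R)\le\Per(U^j_t)\le\mu_t^j(\Omega)\le\Per(B_R)+\delta_j .
\]
So $\mathcal D_j\le\delta_j$. After a translation and along a subsequence,
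$U^j_{t_j}\to B_R$ in $L^1$. By (T5) and \eqref{gamma},
$|U^j_s\triangle U^j_t|\le C(\delta_j|t-s|)^{1/2}$. Hence $U^j_{t_j+t}\to B_R$ and
$\mu^j_{t_j+t}\to\Hn\lfloor_{\partial B_R}$, uniformly for $|t|\le\tau/2$. The constants
in \eqref{clear} do not depend on $j$. As in Lemma \ref{generic}(3), it follows that
$z^j(\cdot,t_j+t)$ converges to the signed distance to $\partial B_R$, uniformly for
$|t|\le\tau/4$.

Let $\eta=\eta(d,1)$ be the constant of Theorem \ref{epsreg}. As $r\to0$, the sphere
becomes flat at scale $r$, and the supremum of its Gaussian integrals with $a\le35r^2$
tends to $1$. So we can fix $r=r(d,R,\tau)$ such that, by \eqref{gamma} and
\eqref{back}, (F) and (G$_1$) hold at every point of $\Gamma^j_{t_j}$ for large $j$.
By Theorem \ref{epsreg} these points are regular, the multiplicity near them is one,
and $\nabla^2z^j$ is bounded in a fixed neighborhood of $\partial B_R$. By
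interpolation, $\Gamma^j_{t_j}$ is a normal graph over $\partial B_R$ which tends to
$0$ in $C^{1,1/2}$.

The sequences were arbitrary. Hence, if $\delta$ is small, all points of $\Gamma$ with
$t\ge\tau$ are regular, $\mu_t=\Hn\lfloor_{\Gamma_t}$ for a.e.\ $t\ge\tau$, and
$\Gamma_\tau$ is as close to a sphere in $C^{1,1/2}$ as we wish. By Theorem
\ref{main1}(c), $\lambda$ agrees a.e.\ with the average of the mean curvature of
$\Gamma_t$, which is continuous in $t$. So $\Gamma_t$ is a classical solution of
\eqref{vpmcf}, and it is smooth in time by induction. By \cite{EsS}, the classical
solution starting sufficiently close to a sphere in this norm is unique, stays close to
it, and converges exponentially fast to a sphere.
\end{proof}

\section{Appendix}

\begin{proposition}\label{data}
Every admissible set $U_0$ has a well prepared sequence.
\end{proposition}

\begin{proof}
Let $E_j$ minimize $\Per(E)+j|E\triangle U_0|$. Then $E_j\to U_0$ in $L^1$ and
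$\Per(E_j)\le\Per(U_0)$, so $\|\nabla\chi_{E_j}\|\to\|\nabla\chi_{U_0}\|$. Comparison
with $(E_j\setminus B_r(x))\cup(U_0\cap B_r(x))$ gives
$\|\nabla\chi_{E_j}\|(B_r(x))\le Cr^n$, with $C$ independent of $j$.

Each $E_j$ is an almost minimizer of the perimeter. By \cite[Part III]{Ma}, its
boundary is $C^1$ outside a closed $\Hn$-null set, and
$\|\nabla\chi_{E_j}\|(B_a(x))\ge c(d)a^n$ for $x\in\partial E_j$ and $a\le a_j$, with
some $a_j>0$. Let $s_j$ be the signed distance to $\partial E_j$, positive in $E_j$. A
covering argument gives
\begin{equation}\label{tube}
|B_r(x)\cap\{|s_j|<a\}|\le C(d)\,a\,\|\nabla\chi_{E_j}\|(B_{r+2a}(x))
\qquad(a\le a_j).
\end{equation}

Put $\varphi^{j,\eps}=\tanh\big((s_j*\varrho_\eps)/\eps\big)$, where $\varrho_\eps$ is a
radial mollifier at scale $\eps$. This function satisfies \eqref{wp1}, and its energy
density is at most $C\eps^{-1}e^{-4|s_j|/\eps}$. For $r\le\eps$ this bounds the energy
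in $B_r(x)$ by $Cr^n$. For $\eps\le r<1$ the same bound follows from \eqref{tube}, once
$\eps$ is small depending on $j$. The constant $C$ is independent of $j$ and $\eps$.

Fix $j$ and let $\eps\to0$. By \eqref{tube}, any limit of the energy measures is at most
$C\|\nabla\chi_{E_j}\|$. Near a $C^1$ point of $\partial E_j$, the rescalings
$s_j(y+\eps\,\cdot)/\eps$ converge to linear functions, uniformly for nearby
$y\in\partial E_j$. So the limit equals $\|\nabla\chi_{E_j}\|$ there, and hence
everywhere. A diagonal sequence $\varphi^{j,\eps_j}$ satisfies \eqref{wp2}.
\end{proof}

\end{document}
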